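# On Generic Rayleigh–Taylor Instability in Inhomogeneous Incompressible Viscous Fluids in Bounded Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Zhao constructed a family of unstable $H^4$-solutions of the viscous Rayleigh–Taylor (RT) problem in a bounded domain, for positive $C^5$ density profiles. We strengthen their theorem in two ways. First, nonlinear instability holds for every bounded profile that is not stably stratified, with jumps and vacuum allowed, and for smooth profiles it holds in Sobolev spaces of any order. Second, for positive $C^1$ profiles the instability is generic: all small perturbations outside countably many Lipschitz hypersurfaces escape. In a simply connected domain the density of every global strong solution converges weakly to a single equilibrium, and generically this equilibrium is stably stratified. This gives an explicit escape amplitude that does not depend on the viscosity.

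## 1. Introduction

Let a bounded domain $\Omega\subset\mathbb R^3$ be filled with an incompressible viscous fluid of variable density, on which gravity acts. The density $\rho$, velocity $v$ and pressure $p$ satisfy

$$
\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\\
\rho v_t+\rho v\cdot\nabla v+\nabla p=\mu\Delta v-g\rho e_3,\\
\operatorname{div}v=0,\qquad v|_{\partial\Omega}=0.
\end{cases}\tag{1.1}
$$

Here $\mu>0$ is the viscosity, $g>0$ is the acceleration of gravity, and $e_3=(0,0,1)$.

We call a nonnegative function $\bar\rho\in L^\infty(\Omega)$ a *profile* if

$$\nabla\bar p=-g\bar\rho e_3\quad\text{for some }\bar p.\tag{1.2}$$

Then $(\bar\rho,0,\bar p)$ is an equilibrium of (1.1), and $\partial_1\bar\rho=\partial_2\bar\rho=0$. Every bounded nonnegative function of $x_3$ is a profile. A profile is *stably stratified* if $\partial_3\bar\rho\le0$ in the sense of distributions. Otherwise it is an *RT profile*. For $\bar\rho\in C^1$ this is the usual condition that $\partial_3\bar\rho>0$ at some point. We write $\varrho:=\rho-\bar\rho$ and $q:=p-\bar p$. The *RT problem* consists of (1.1) and the initial condition

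$$(\varrho,v)|_{t=0}=(\varrho^0,v^0).\tag{1.3}$$

The linear theory of this instability begins with Rayleigh [24]. Nonlinear instability was proved by Hwang and Guo [11] for inviscid fluids, and by F. Jiang and S. Jiang [13] for strong solutions of (1.1); see also [12]. Jiang and Zhao [15] corrected the initial data of a growing mode so that they satisfy the nonlinear compatibility conditions. For a $C^5$ domain and a positive $C^5$ RT profile, they obtained classical solutions that have size $O(\delta)$ in $H^4$ initially and reach a fixed size in $L^1$ at time $\Lambda^{-1}\ln(1/\delta)+O(1)$. Later papers treat viscoelastic fluids [25], slip conditions [22] and general potentials [20]. Two fluids separated by an interface are studied in [23, 26, 27, 14].

These instability theorems concern specially chosen perturbations, which are followed up to a small unspecified amplitude. The closest work on the subsequent motion is that of S. Jiang and Q. Wang [16], in two dimensions. They show that the velocity decays, that the weak limit points of the density form a connected set of profiles, and that a family of small RT perturbations loses a definite amount of potential energy. Convergence of the density and monotonicity of its limits are obtained there under additional hypotheses on the solution.

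In this paper we remove the positivity and smoothness assumptions of [15], as well as the restriction to $H^4$. We then show that generic perturbations escape, and that generic global solutions in a simply connected domain end in a stably stratified state.

### 1.1. Main results

All function spaces are taken over $\Omega$. We set
$$H^i_\sigma:=\{w\in H^i\cap H^1_0\mid\operatorname{div}w=0\},\qquad v_{\rm h}:=(v_1,v_2),$$
and let $L^2_\sigma$ be the closure of $H^1_\sigma$ in $L^2$. A *strong solution* is a solution of (1.1) such that, on each compact time interval $J$,
$$0\le\rho\in L^\infty(\Omega\times J)\cap C^0(J,L^2),\qquad v\in L^2(J,W^{2,6})\cap H^1(J,H^1_\sigma).$$
The first equation is understood in distributions. The density is then transported by the flow of $v$, which is Lipschitz and preserves volume.

**Theorem 1.1.** *Let $k\ge0$ be an integer, $\Omega$ a bounded $C^{k+2}$ domain, and $\bar\rho\in W^{k,\infty}$ an RT profile. There are positive constants $\Lambda,m_0,C,\delta_0$ with the following property. For each $\delta\in(0,\delta_0)$ there are data $(\varrho^0,v^0)$ for which the RT problem has a unique strong solution on $[0,T^\delta]$, where $T^\delta:=\Lambda^{-1}\ln(\delta_0/\delta)$. This solution satisfies*
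$$(\varrho,v,v_t,\nabla q)\in C^0([0,T^\delta],W^{k,6}\times W^{k+2,6}\times W^{k+1,6}\times W^{k,6}),$$

$$\|v(t)\|_{W^{k+2,6}}\le C\delta e^{\Lambda t},\tag{1.4}$$

$$\|\varrho(t)\|_{L^1},\ \|v_{\rm h}(t)\|_{L^1},\ \|v_3(t)\|_{L^1}\ge m_0\delta e^{\Lambda t}.\tag{1.5}$$

*The data tend to zero in $W^{k,6}\times W^{k+2,6}$ as $\delta\to0$, and $\bar\rho+\varrho^0$ is a rearrangement of $\bar\rho$. If $\bar\rho\in C^{k+3}(\overline\Omega)$, then also $\varrho\in C^0([0,T^\delta],W^{k+2,6})$ and*

$$\|\varrho(t)\|_{W^{k+2,6}}+\|\nabla q(t)\|_{W^{k,6}}\le C\delta e^{\Lambda t}.\tag{1.6}$$

At $t=T^\delta$ the three norms in (1.5) are at least $m_0\delta_0$. Thus the case $k=2$ contains the instability of classical solutions proved in [15], with a different choice of data. The case $k=0$ covers all bounded RT profiles in $C^2$ domains. Examples are a fluid above a vacuum, and two layers whose interface meets the no-slip wall.

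For the second theorem, let $X$ be a separable Banach space that is continuously embedded in $C^1(\overline\Omega)\times H^2_\sigma$ and dense in $L^2\times L^2_\sigma$. One may take $X=H^j\times H^j_\sigma$ for any $j\ge3$. We call $(\varrho^0,v^0)\in X$ *admissible* if $\min(\bar\rho+\varrho^0)>0$. Admissible data generate a strong solution on a maximal interval $[0,T^{\max})$; see Proposition 3.1.

A *Lipschitz hypersurface* is a set $\{y+f(y)h\mid y\in X_0\}$, where $X_0$ is a closed hyperplane of $X$, $h\notin X_0$, and $f$ is Lipschitz. A set is *negligible* if countably many such hypersurfaces cover it. A negligible set is meagre. It is also null for every nondegenerate Gaussian measure on $X$, since for each hypersurface there is a Cameron–Martin direction whose lines meet it only once.

**Theorem 1.2.** *Let $\Omega$ be a smooth bounded domain and $\bar\rho\in C^1(\overline\Omega)$ an RT profile with $\min\bar\rho>0$. There are $\varepsilon_0>0$ and a negligible set $\mathcal N\subset X$ such that the following holds for all admissible $(\varrho^0,v^0)\notin\mathcal N$.*

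*(1) If $\|(\varrho^0,v^0)\|_X\le\varepsilon_0$, then $\|\varrho(t)\|_{L^1}>\varepsilon_0$ for some $t<T^{\max}$.*

*(2) If $\Omega$ is simply connected and $T^{\max}=\infty$, then $v(t)\to0$ in $H^1$, and $\rho(t)$ converges weakly-$*$ in $L^\infty$ to a stably stratified profile as $t\to\infty$. In particular,*

$$\liminf_{t\to\infty}\|\varrho(t)\|_{L^1}\ge d(\bar\rho):=\inf\{\|\bar\rho-r\|_{L^1}\mid r\text{ is a stably stratified profile}\}>0.\tag{1.7}$$

*Moreover, given a bounded set of data on which $\bar\rho+\varrho^0$ is uniformly positive, $T^{\max}=\infty$ throughout this set when $\mu$ is sufficiently large.*

**Remark 1.1.** The amplitude $d(\bar\rho)$ is independent of $\mu$, $g$ and the size of the perturbation. If $\Omega$ is convex and $\bar\rho$ is nondecreasing, then $d(\bar\rho)=\min_{c\in\mathbb R}\|\bar\rho-c\|_{L^1}$. Indeed, some constant lies pointwise between any nondecreasing function and any nonincreasing one.

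**Remark 1.2.** An exceptional set is necessary, because other equilibria lie arbitrarily close to $\bar\rho$. We do not prove global regularity in three dimensions for small $\mu$, and assertion (1) does not require it. We also do not claim that the density converges strongly.

We now outline the proofs. For Theorem 1.1 we solve the equations in Lagrangian coordinates by a convergent power series in $\delta e^{\Lambda t}$. The resulting solution exists for all negative times, so no compatibility condition has to be arranged. Such series go back to Lyapunov's first method, and their truncations appear in Grenier's scheme [7, 11]. Lagrangian coordinates were used for unstable manifolds of the Euler equations in [21], and for rough densities in [5]. The growing mode comes from a variant of the variational method of [8, 13].

For Theorem 1.2 we first prove that the density converges weakly. Its limit is only known to be bounded, which is why the linear theory is needed for rough profiles. Next we show that the difference of two solutions that stay weakly close to an RT profile lies in a fixed proper cone. Finally we carry this constraint back to $t=0$ by backward uniqueness for the adjoint linearized problem. This plan follows the treatment of stable sets of parabolic equations in [9]. The new difficulty is that the density is not smoothed, so the large-time estimates must not involve $\nabla\rho$.

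### 1.2. Extensions

In two dimensions strong solutions are global, and the conclusion becomes unconditional. In the following statement $x_2$ is the vertical variable, and the definitions above are modified accordingly.

**Theorem 1.3.** *Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected, let $\mu>0$, and let $\bar\rho\in C^1(\overline\Omega)$ be an RT profile with $\min\bar\rho>0$. For all admissible data, $\rho(t)$ converges weakly-$*$ to a profile. Outside a negligible set of data, this profile is stably stratified and (1.7) holds.*

Theorem 1.1 is proved in Section 2, and Theorems 1.2 and 1.3 in Section 3.

## 2. Proof of Theorem 1.1

From now on $\int:=\int_\Omega$ and $\|\cdot\|_i:=\|\cdot\|_{H^i}$ for $i\ge0$. We denote the norm of $(H^i_\sigma)'$ by $\|\cdot\|_{-i}$, and the norm of $(W^{1,3/2})'$ by $\|\cdot\|_*$. The space $W^{1,3/2}$ embeds continuously in $L^3$ and compactly in $L^2$. Hence weak convergence in $L^2$ implies convergence in $\|\cdot\|_*$. For a strong solution we put
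$$a:=v_t+v\cdot\nabla v,\qquad\beta:=\|\nabla v\|_{L^\infty}+\|a\|_1.$$
The letter $c$ and the symbol $\lesssim$ refer to constants that depend only on the fixed parameters of the statement being proved.

Sobolev's inequality gives

$$\|f_1f_2\|_{W^{1,3/2}}\lesssim\|f_1\|_1\|f_2\|_1,\qquad\|v\cdot\nabla v\|_1\lesssim\|v\|_1\|v\|_{W^{2,6}}.\tag{2.1}$$

In particular $\beta$ is locally square integrable in time.

We use the following Stokes estimate [3], [6, Section IV.6]. Suppose that $\Omega$ is $C^{i+2}$, $l\in\{2,6\}$, $(w,\pi)\in H^1_0\times L^2$ and $-\mu\Delta w+\nabla\pi=f$. Then

$$\mu\|w\|_{W^{i+2,l}}+\|\nabla\pi\|_{W^{i,l}}\le c(\Omega,i)\big(\|f\|_{W^{i,l}}+\mu\|\operatorname{div}w\|_{W^{i+1,l}}\big)\tag{2.2}$$

whenever the right side is finite. The mass equation will be used in the form

$$\frac{d}{dt}\int\rho f=\int\rho(f_t+v\cdot\nabla f).\tag{2.3}$$

### 2.1. Gronwall-type energy inequality for differences of solutions

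We measure differences of densities in a negative norm, as was done in [10, 16].

**Lemma 2.1.** *Let $(\rho,v)$ and $(\tilde\rho,\tilde v)$ be strong solutions with densities bounded by $K$. Put $\sigma:=\tilde\rho-\rho$ and $u:=\tilde v-v$. For each $\gamma>0$ there is a locally absolutely continuous function $N(t)$ such that*

$$\|\sigma\|_*^2+\|\sqrt\rho u\|_0^2\le N,\qquad N(0)\lesssim\|\sigma(0)\|_*^2+\|u(0)\|_0^2,\tag{2.4}$$

$$N'+\mu\|\nabla u\|_0^2\le(\gamma+c\tilde\beta^2)N+c\|\rho u\|_{-1}^2.\tag{2.5}$$

*The constants depend only on $\Omega,\mu,g,K,\gamma$. In particular, strong solutions are determined by their initial data.*

*Proof.* Let $\theta$ be transported by $\tilde v$. By (2.3), $\frac d{dt}\int\sigma\theta=\int\rho u\cdot\nabla\theta$. Also $\|\theta(\tau)\|_{W^{1,3/2}}\le\exp(\int_\tau^t\tilde\beta)\|\theta(t)\|_{W^{1,3/2}}$ for $\tau\le t$. By duality $\|\sigma\|_*\le m$, where
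$$m'=\tilde\beta m+\|\rho u\|_{L^3},\qquad m(0)=\|\sigma(0)\|_*.$$

The difference of the momentum equations is

$$\rho(u_t+v\cdot\nabla u+u\cdot\nabla\tilde v)-\mu\Delta u+\nabla(\tilde p-p)=-\sigma(\tilde a+ge_3).\tag{2.6}$$

By (2.1), $|\int\sigma(\tilde a+ge_3)\cdot u|\lesssim m(1+\tilde\beta)\|u\|_1$. Testing (2.6) with $u$ therefore gives
$$\frac d{dt}\|\sqrt\rho u\|_0^2+\frac{3\mu}2\|\nabla u\|_0^2\le2\tilde\beta\|\sqrt\rho u\|_0^2+c_1(1+\tilde\beta^2)m^2.$$
Set $N:=(1+3c_1/\gamma)m^2+\|\sqrt\rho u\|_0^2$. Young's inequality yields
$$N'+\frac{3\mu}2\|\nabla u\|_0^2\le(\gamma+c\tilde\beta^2)N+c\|\rho u\|_{L^3}^2.$$
Since $\|\sqrt\rho u\|_0^2\le\|\rho u\|_{-1}\|u\|_1$, we have
$$\|\rho u\|_{L^3}^2\lesssim\|\sqrt\rho u\|_0\|u\|_1\le\|\rho u\|_{-1}^{1/2}\|u\|_1^{3/2}.$$
This proves (2.5). Uniqueness follows from Gronwall's inequality, because $\|\rho u\|_{-1}^2\lesssim N$. $\square$

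### 2.2. Linear instability of bounded profiles

For a profile $r$ and $\lambda\in\mathbb C$, define a bilinear form on $H^1_\sigma$, complexified when necessary, by

$$Q_\lambda(u,w):=\int\big(\lambda^2r\,u\cdot w+\lambda\mu\nabla u:\nabla w+g\,r\,u\cdot\nabla w_3\big).\tag{2.7}$$

This form is symmetric. To see this, it suffices by density to take solenoidal $u,w\in C_c^\infty$. Then $u\cdot\nabla w-w\cdot\nabla u$ is solenoidal and compactly supported, so it is orthogonal to the gradient $re_3$.

**Proposition 2.1.** *Let $\Omega$ be $C^{k+2}$ and let $r\in W^{k,\infty}$ be an RT profile. There are $\Lambda>0$ and a real field $z\in H^1_\sigma\cap W^{k+2,6}$ such that*

$$Q_\Lambda(w,z)=0,\qquad Q_\Lambda(w,w)\ge0\qquad\text{for all real }w\in H^1_\sigma,\tag{2.8}$$

$$\int r\,z\cdot\nabla z_3<0,\qquad z_3\ne0,\qquad z_{\rm h}\ne0.\tag{2.9}$$

*Proof.* Put $b(w):=-g\int r\,w\cdot\nabla w_3$. We first show that $b$ takes a positive value.

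By a partition of unity, $\partial_3r\le0$ fails on some cylinder $D\times I\Subset\Omega$, where $D$ is a disc. On this cylinder $r=r(x_3)$, so $\int_Ir\phi'<0$ for some $0\le\phi\in C_c^\infty(I)$. Take $\chi\in C_c^\infty(I)$ equal to $1$ on the support of $\phi$, and set $\psi:=\chi\sqrt{\phi+\epsilon}$. For small $\epsilon>0$ we have $\int_Ir(\psi^2)'<0$. If $0\ne\varphi\in C_c^\infty(D)$, the field $w=(-\varphi\psi',0,\psi\partial_1\varphi)$ is solenoidal, and
$$b(w)=-g\int r\,\partial_3(w_3^2)=-g\|\partial_1\varphi\|_{L^2(D)}^2\int_Ir(\psi^2)'>0.$$

The functional $b$ is weakly sequentially continuous on $H^1_\sigma$. Hence, for $\lambda>0$,
$$\alpha(\lambda):=\sup_{0\ne w\in H^1_\sigma}\frac{b(w)}{\lambda^2\|\sqrt r w\|_0^2+\lambda\mu\|\nabla w\|_0^2}$$
is positive, finite and attained. For $\lambda<\lambda'$ we have $\lambda'/\lambda\le\alpha(\lambda)/\alpha(\lambda')\le(\lambda'/\lambda)^2$. So $\alpha$ decreases continuously from $\infty$ to $0$.

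Choose $\Lambda$ with $\alpha(\Lambda)=1$, and let $z$ be a maximizer. Then $Q_\Lambda$ is nonnegative and $Q_\Lambda(z,z)=0$. This gives (2.8) and $b(z)>0$, and hence $z_3\ne0$. If $z_{\rm h}=0$, then $\partial_3z_3=0$, which forces $z_3=0$. Thus (2.9) holds. Finally,
$$\Lambda rz-\mu\Delta z+\nabla\pi_1+\Lambda^{-1}gr\nabla z_3=0$$
for some $\pi_1$. Repeated use of (2.2) gives $z\in W^{k+2,6}$ and $\nabla\pi_1\in W^{k,6}$. $\square$

### 2.3. Construction of nonlinear solutions

Take $r=\bar\rho$. We look for a volume-preserving flow $\zeta=y+\eta(y,t)$ such that
$$\rho\circ\zeta=\bar\rho,\qquad v\circ\zeta=U,\qquad p\circ\zeta=\bar p+\pi.$$
Let $\mathcal A$ be the cofactor matrix of $\nabla\zeta=(\partial_j\zeta_i)$, and put $\Delta_{\mathcal A}:=\partial_j(\mathcal A_{ij}\mathcal A_{il}\partial_l\,\cdot\,)$. After multiplying the momentum equation by $(\nabla\zeta)^{\rm T}$ and using (1.2), we are led to

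$$
\begin{cases}
\eta_t=U,\qquad\operatorname{div}(\mathcal A^{\rm T}U)=0,\qquad(\eta,U)|_{\partial\Omega}=0,\\
(I+\nabla\eta)^{\rm T}(\bar\rho U_t-\mu\Delta_{\mathcal A}U)+\nabla\pi+g\bar\rho\nabla\eta_3=0.
\end{cases}\tag{2.10}
$$

No derivative of $\bar\rho$ occurs here, and the pressure enters linearly. The nonlinear terms are
$$F:=-(\nabla\eta)^{\rm T}U_t,\qquad G:=\mu\big((I+\nabla\eta)^{\rm T}\Delta_{\mathcal A}U-\Delta U\big),\qquad B:=(I-\mathcal A)^{\rm T}U.$$
Piola's identity $\partial_j\mathcal A_{ij}=0$ gives $\operatorname{div}B=(I-\mathcal A):\nabla U$.

With $s:=\delta e^{\Lambda t}$, we seek a solution of the form

$$(\eta,U,\nabla\pi)=\sum_{n\ge1}s^n(\eta_n,U_n,\nabla\pi_n),\qquad\eta_n=\frac{U_n}{n\Lambda},\qquad U_1=z.\tag{2.11}$$

Let $F_n,G_n,B_n$ be the coefficients of $s^n$ in $F,G,B$. They depend only on $U_1,\dots,U_{n-1}$. The terms of order one in (2.10) cancel by Proposition 2.1. For $n\ge2$ and $\lambda=n\Lambda$ we must solve

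$$
\begin{cases}
\lambda\bar\rho U_n-\mu\Delta U_n+\nabla\pi_n+\lambda^{-1}g\bar\rho\nabla(U_n)_3=\bar\rho F_n+G_n,\\
U_n-B_n\in H^1_\sigma.
\end{cases}\tag{2.12}
$$

We use the norms
$$[w]_n:=n^{3/2}\|\sqrt{\bar\rho}w\|_0+n\|w\|_1+\|w\|_{W^{2,6}}.$$

**Lemma 2.2.** *Let $n\ge2$, $F_n,G_n\in L^6$, $B_n\in H^1_0$ and $\operatorname{div}B_n\in W^{1,6}$. Then (2.12) has a unique solution $(U_n,\nabla\pi_n)$, and uniformly in $n$,*

$$
\begin{aligned}
[U_n]_n+\|\nabla\pi_n\|_{L^6}\lesssim{}&n^{1/2}\|\sqrt{\bar\rho}F_n\|_0+n\|G_n\|_{H^{-1}}+n^{3/2}\|\sqrt{\bar\rho}B_n\|_0\\
&+n\|B_n\|_1+\|(F_n,G_n)\|_{L^6}+\|\operatorname{div}B_n\|_{W^{1,6}}.
\end{aligned}\tag{2.13}
$$

*Proof.* Since $\lambda\ge2\Lambda$, (2.8) implies
$$\lambda^{-1}Q_\lambda(w,w)\ge\tfrac12\big(\lambda\|\sqrt{\bar\rho}w\|_0^2+\mu\|\nabla w\|_0^2\big).$$
The Lax–Milgram theorem determines $w=U_n-B_n$. Testing its equation with $w$ gives
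$$n^{1/2}\|\sqrt{\bar\rho}U_n\|_0+\|U_n\|_1\lesssim n^{-1/2}\|\sqrt{\bar\rho}F_n\|_0+\|G_n\|_{H^{-1}}+n^{1/2}\|\sqrt{\bar\rho}B_n\|_0+\|B_n\|_1.$$
Multiplying by $n$ bounds the first two terms of $[U_n]_n$. Next apply (2.2), first with $l=2$ and then with $l=6$:
$$\|U_n\|_{W^{2,6}}+\|\nabla\pi_n\|_{L^6}\lesssim n\|U_n\|_1+\|\nabla U_n\|_{L^6}+\|(F_n,G_n)\|_{L^6}+\|\operatorname{div}B_n\|_{W^{1,6}}.$$
Interpolation between $H^1$ and $W^{2,6}$ removes the term $\|\nabla U_n\|_{L^6}$. $\square$

**Proposition 2.2.** *The series (2.11) has a positive radius of convergence in $W^{k+2,6}\times W^{k+2,6}\times W^{k,6}$. Its sum solves (2.10) for small $s>0$.*

*Proof.* We start with an elementary observation. Suppose that nonnegative numbers $x_n$ satisfy

$$x_n\le cR^n+c\sum_{j=2}^6\ \sum_{n_1+\dots+n_j=n}x_{n_1}\cdots x_{n_j}\qquad(n\ge1),\tag{2.14}$$

where all $n_i\ge1$. For $0\le Rs\le1/2$, the sums $S_M:=\sum_{n\le M}x_ns^n$ obey $S_M\le2cRs+c\sum_{j=2}^6S_{M-1}^j$. By induction, $S_M\le4cRs$ for all $M$ when $s$ is small. Thus $x_n$ grows at most geometrically.

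We verify (2.14) for $x_n:=[U_n]_n+\|\nabla\pi_n\|_{L^6}$. By definition,
$$\|\nabla\eta_n\|_{W^{1,6}}\lesssim x_n/n,\qquad\|\nabla\eta_n\|_0\lesssim x_n/n^2.$$
The term $G$ is a finite sum of expressions $P_1(\nabla\eta)\,\partial(P_2(\nabla\eta)\,\partial U)$, with monomials $P_1,P_2$ of total degree between $1$ and $5$. Consequently each of $F_n$, $G_n$, $B_n$ and $\operatorname{div}B_n$ is a sum of multilinear terms in
$$U_{n_1},\nabla\eta_{n_2},\dots,\nabla\eta_{n_j},\qquad2\le j\le6,\quad n_1+\dots+n_j=n.$$
For $\operatorname{div}B_n$ we use the expression given by Piola's identity. The number of terms for each choice of indices is bounded.

The space $W^{1,6}$ is an algebra, and its elements are multipliers of $L^2$, $L^6$, $H^1_0$ and $H^{-1}$. Also $n\le6n_1\cdots n_j$. Hence, up to the factor $c\,x_{n_2}\cdots x_{n_j}$, one such term contributes at most

- $n_1^{3/2}\|\sqrt{\bar\rho}U_{n_1}\|_0+n_1\|U_{n_1}\|_1$ to $n^{1/2}\|\sqrt{\bar\rho}F_n\|_0+\|F_n\|_{L^6}$;
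- $n_1\|U_{n_1}\|_1$ to $n\|G_n\|_{H^{-1}}+n\|B_n\|_1$;
- $\|U_{n_1}\|_{W^{2,6}}$ to $\|G_n\|_{L^6}+\|\operatorname{div}B_n\|_{W^{1,6}}$.

For $n^{3/2}\|\sqrt{\bar\rho}B_n\|_0$, we estimate the factor with the largest index, together with $\sqrt{\bar\rho}$, in $L^2$. We estimate the other factors in $L^\infty$. The largest index is at least $n/6$, so the contribution is again at most $c\,x_{n_1}\cdots x_{n_j}$. Lemma 2.2 now defines all the coefficients and gives (2.14). This settles the case $k=0$.

Let $1\le i\le k$, and suppose that $\|U_n\|_{W^{i+1,6}}$ grows at most geometrically. Put $x_n:=\|U_n\|_{W^{i+2,6}}+\|\nabla\pi_n\|_{W^{i,6}}$. By (2.2),
$$x_n\lesssim n\|U_n\|_{W^{i+1,6}}+\|F_n\|_{W^{i,6}}+\|G_n\|_{W^{i,6}}+\|\operatorname{div}B_n\|_{W^{i+1,6}}.$$
The spaces $W^{i,6}$ and $W^{i+1,6}$ are algebras. So the first two terms are at most $cR^n$ for some $R$, and the last two are bounded by the multiple sum in (2.14). Hence every $x_n$ is finite and (2.14) holds. Induction on $i$ proves convergence.

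Inside the disc of convergence the series may be multiplied and differentiated termwise, so (2.12) gives (2.10). $\square$

### 2.4. Error estimates and existence of escape times

Choose $\delta_0$ small and let $0<s\le\delta_0$, that is, $-\infty<t\le T^\delta$. By Proposition 2.2,

$$\|U-sz\|_{W^{k+2,6}}+\|\eta-sz/\Lambda\|_{W^{k+2,6}}\lesssim s^2,\qquad\|U_t\|_{W^{k+2,6}}\lesssim s.\tag{2.15}$$

Extended by zero, $\eta$ has Lipschitz constant less than $1/2$ on $\mathbb R^3$. For $0\le\tau\le1$ the map $y+\tau\eta$ is therefore a bi-Lipschitz bijection of $\mathbb R^3$. It fixes the complement of $\Omega$, so it maps $\Omega$ onto itself. Moreover $\partial_t\det\nabla\zeta=\operatorname{div}(\mathcal A^{\rm T}U)=0$. Letting $t\to-\infty$ gives $\det\nabla\zeta=1$, and so $\mathcal A=(\nabla\zeta)^{-\rm T}$.

It follows that $(\rho,v,p):=(\bar\rho,U,\bar p+\pi)\circ\zeta^{-1}$ solves (1.1), and
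$$v_t=U_t\circ\zeta^{-1}-v\cdot\nabla v,\qquad\nabla q=\mu\Delta v-(\bar\rho U_t)\circ\zeta^{-1}-g\varrho e_3.$$
For $0\le i\le k+2$, the chain rule shows that composition with $\zeta^{-1}$ or with $y+\tau\eta$ is uniformly bounded on $W^{i,6}$. By density of smooth functions, these operators are strongly continuous in $s\in[0,\delta_0]$. This gives the stated regularity, the bound (1.4), and the convergence of the data to zero. Uniqueness follows from Lemma 2.1.

If $\bar\rho\in C^{k+3}(\overline\Omega)$, then (1.6) and the additional regularity follow from the formula for $\nabla q$ and the identity
$$\varrho\circ\zeta=-\int_0^1\eta\cdot\nabla\bar\rho(y+\tau\eta)\,d\tau.$$

It remains to prove (1.5). Since $\zeta$ preserves volume, (2.15) gives
$$\|v_{\rm h}\|_{L^1}=s\|z_{\rm h}\|_{L^1}+O(s^2),\qquad\|v_3\|_{L^1}=s\|z_3\|_{L^1}+O(s^2).$$
Since $z\in C^1(\overline\Omega)$, it also gives
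$$\int\varrho z_3=\int\bar\rho\,(z_3\circ\zeta-z_3)=\frac s\Lambda\int\bar\rho\,z\cdot\nabla z_3+o(s).$$
By (2.9), these relations imply (1.5) after decreasing $\delta_0$. Theorem 1.1 is proved. $\square$

## 3. Generic RT instability

In this section $\Omega$ is smooth and $\bar\rho$ is as in Theorem 1.2. We rely on the following known result; see [4, 19] for existence and [4, 18] for continuation.

**Proposition 3.1.** *Let $\rho^0\in C^1(\overline\Omega)$ with $\min\rho^0>0$, and let $v^0\in H^2_\sigma$. Then (1.1) has a unique strong solution with these data on a maximal interval $[0,T^{\max})$. It satisfies $(v,v_t)\in L^\infty(0,T;H^2\times L^2)$ for every $T<T^{\max}$. If $T^{\max}<\infty$, then $\|v(t)\|_1$ is unbounded.*

Since $\rho$ is transported by the flow, it is Lipschitz on $\overline\Omega\times[0,T]$ for $T<T^{\max}$. Bounds of the form $1/K\le\rho\le K$ persist in time.

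### 3.1. Large-time behavior of strong solutions

The decay in Lemma 3.1 and the first assertion of Proposition 3.2 are three-dimensional counterparts of results in [16].

**Lemma 3.1.** *Let $(\rho,v)$ be as in Proposition 3.1, with $1/K\le\rho\le K$.*

*(1) There is $c_2=c_2(\Omega,g,K)>0$ such that $T^{\max}=\infty$ whenever*

$$\|\nabla v^0\|_0\le c_2\mu,\qquad\sup_{t<T^{\max}}\|\varrho(t)\|_0\le c_2\mu^2.\tag{3.1}$$

*(2) If $T^{\max}=\infty$, then*

$$\int_0^\infty\big(\|v\|_1^2+\|a\|_1^2\big)dt<\infty,\qquad\lim_{t\to\infty}\Big(\|v(t)\|_1+\int_t^{t+1}\beta^2\,d\tau\Big)=0.\tag{3.2}$$

*Proof.* (1) Write the momentum equation as
$$\rho v_t-\mu\Delta v+\nabla q=-\rho v\cdot\nabla v-g\varrho e_3.$$
Test it with $v_t$, and use (2.2) and $\|v\cdot\nabla v\|_0\lesssim\|\nabla v\|_0\|v\|_2$. For $y:=\|\nabla v\|_0^2$ we obtain

$$\mu y'+(2c_3\mu^2-c_4y)\|v\|_2^2\le c_4\|\varrho\|_0^2,\tag{3.3}$$

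with $c_3,c_4$ independent of $\mu$. As long as $y\le y_*:=c_3\mu^2/c_4$, this implies $\mu y'+c_3\mu^2y\le c_4\|\varrho\|_0^2$. If (3.1) holds with $c_2$ small, then $y$ never exceeds $y_*/2$. Hence $T^{\max}=\infty$.

(2) The energy identity
$$\frac d{dt}\int\rho\big(\tfrac12|v|^2+gx_3\big)+\mu y=0$$
shows that $y\in L^1(0,\infty)$. By (3.3), the derivative of $\min\{y,y_*\}$ is bounded above. Therefore $y(t)\to0$.

By (2.2), $\|v\|_{W^{2,6}}\lesssim1+\|a\|_1$. Then (2.1) gives $\|a\|_1\le\|v_t\|_1+c\|v\|_1(1+\|a\|_1)$. So for large $t$,
$$\|a\|_1\lesssim\|v_t\|_1+\|v\|_1.$$
Now differentiate the momentum equation in time and test with $v_t$. This is legitimate because $\rho$ is Lipschitz and positive, $v_t\in L^2H^1_\sigma$, and $(\rho v_t)_t\in L^2(H^1_\sigma)'$ on bounded time intervals. We find
$$
\begin{aligned}
\frac12\frac d{dt}\|\sqrt\rho v_t\|_0^2+\mu\|\nabla v_t\|_0^2&=-\int\rho(v_t\cdot\nabla v)\cdot v_t-\int\rho v\cdot\nabla\big((a+ge_3)\cdot v_t\big)\\
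&\lesssim\|v\|_1\|v_t\|_1\big(1+\|v_t\|_1+\|a\|_1\big).
\end{aligned}
$$
For large $t$ the right side is at most $\frac\mu2\|\nabla v_t\|_0^2+c\|v\|_1^2$. Integration in time gives the first part of (3.2). The second part follows from the inequality $\|\nabla v\|_{L^\infty}\le\epsilon\|v\|_{W^{2,6}}+c_\epsilon\|v\|_1$, valid for every $\epsilon>0$. $\square$

**Proposition 3.2.** *If $T^{\max}=\infty$, every weak-$*$ limit point of $\rho(t)$ as $t\to\infty$ is a profile. If $\Omega$ is simply connected, there is exactly one limit point.*

*Proof.* For $w\in H^1_\sigma$ the momentum equation gives

$$\Big|\int\rho w_3\Big|\lesssim(\|a\|_0+\|v\|_1)\|w\|_1.\tag{3.4}$$

For fixed $w$, the function $t\mapsto\int\rho w_3$ is square integrable by (3.2), and Lipschitz by (2.3). Hence it tends to zero. Every limit point $r$ thus satisfies $\int rw_3=0$ for all $w\in H^1_\sigma$. So $re_3$ is a gradient, and $r$ is a profile.

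Let $\Omega$ be simply connected. Then every $v\in L^2_\sigma$ can be written as $v=\operatorname{curl}\psi$, with $\psi\in H^1_0$ and $\|\psi\|_1\lesssim\|v\|_0$; see [2, 17].

Let $I$ be an open interval whose closure contains no critical value of $x_3|_{\partial\Omega}$, and let $\mathcal O$ be a component of $\Omega\cap\{x_3\in I\}$. For $f\in C_c^\infty(I)$ put
$$\Phi:=1_{\mathcal O}f(x_3),\qquad\phi:=1_{\mathcal O}f'(x_3).$$
These functions are smooth in $\Omega$ with bounded derivatives. We have $\nabla\Phi=\phi e_3$, and $\nabla\phi$ is vertical. Consequently the field
$$w:=\operatorname{curl}(\phi\psi)=\phi v+\nabla\phi\times\psi$$
belongs to $H^1_\sigma$, and satisfies $w_3=\phi v_3$ and $\|w\|_1\lesssim\|v\|_1$. By (2.3) and (3.4),
$$\Big|\frac d{dt}\int\rho\Phi\Big|=\Big|\int\rho w_3\Big|\lesssim\|a\|_0^2+\|v\|_1^2.$$
The right side is integrable in time, so $\int\rho(t)\Phi$ converges.

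Let $r_1,r_2$ be limit points. We have shown that $\int_{\mathcal O}(r_1-r_2)f(x_3)\,dx=0$ for all $f$. By the choice of $I$ and Ehresmann's theorem, the height function is a trivial fibration of $\overline\Omega\cap\{x_3\in I\}$ over $I$. Hence the horizontal sections of $\mathcal O$ are connected. So $r_1-r_2$ depends only on $x_3$ in $\mathcal O$, and it must vanish there. By Sard's theorem, countably many such sets $\mathcal O$ cover almost all of $\Omega$. Thus $r_1=r_2$. $\square$

### 3.2. Solutions trapped near an RT profile

We say that a global strong solution is *$(r,\epsilon)$-trapped from time $T$* if

$$\|\rho(t)-r\|_*+\|v(t)\|_1\le\epsilon,\qquad\int_t^{t+1}\beta^2\,d\tau\le\epsilon^2\qquad\text{for all }t\ge T.\tag{3.5}$$

Put $Y:=(W^{1,3/2})'\times L^2_\sigma$.

**Proposition 3.3.** *Let $r$ be an RT profile and $K>0$. There are $\epsilon=\epsilon(r,K)>0$ and a closed cone $\mathcal C\subsetneq Y$ with the following property. If two strong solutions with densities bounded by $K$ are $(r,\epsilon)$-trapped from time $T$, then their difference at time $T$ belongs to $\mathcal C$.*

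*Proof.* We may assume $T=0$. Let $\Lambda$ and $z$ be given by Proposition 2.1 with $k=0$. All constants below are independent of $\epsilon\le1$ and of the two solutions.

*Step 1: a line free of spectrum.* For $\operatorname{Re}\lambda>0$, the operator $w\mapsto Q_\lambda(\cdot,w)$ from $H^1_\sigma$ to its dual is a compact perturbation of an isomorphism. By symmetry, $\int r\,\overline w\cdot\nabla w_3$ is real. Hence
$$\operatorname{Im}Q_\lambda(\overline w,w)=\operatorname{Im}\lambda\,\big(2\operatorname{Re}\lambda\,\|\sqrt rw\|_0^2+\mu\|\nabla w\|_0^2\big),$$
and the operator is invertible for nonreal $\lambda$. By the analytic Fredholm theorem it is invertible outside a discrete subset of the half-plane. We can therefore fix $\gamma\in(0,\Lambda)$ such that it is invertible on the whole line $\operatorname{Re}\lambda=\gamma$.

Let $\lambda=\gamma+i\tau$ with $|\tau|\le R$, and let $f\in L^2$. By continuity of the inverse and (2.2), there is $w\in H^2_\sigma$ such that

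$$Q_\lambda(\varphi,w)=\int f\cdot\varphi\quad\text{for all }\varphi\in H^1_\sigma,\qquad\|w\|_2\le C_R\|f\|_0.\tag{3.6}$$

*Step 2: weighted energy estimates.* Let $\sigma,u,N$ be as in Lemma 2.1, with this $\gamma$. Set
$$S:=N(0)+\int_0^\infty e^{-2\gamma t}\|\rho u\|_{-1}^2\,dt.$$
By (3.5), $S$ is finite, and $\int_{t'}^t\tilde\beta^2\le\epsilon^2(1+t-t')$. For small $\epsilon$, (2.5) and Gronwall's inequality give
$$N(t)+\int_0^t\|u\|_1^2\,dt'\lesssim\Theta(t):=e^{3\gamma t/2}N(0)+\int_0^te^{3\gamma(t-t')/2}\|\rho u\|_{-1}^2\,dt'.$$
The function $\Theta$ is nondecreasing, and $\int_0^\infty e^{-2\gamma t}\Theta\,dt=2S/\gamma$. We deduce that

$$\int_0^\infty e^{-2\gamma t}\big(N+\|u\|_1^2\big)dt\lesssim S,\qquad\int_0^\infty e^{-2\gamma t}\tilde\beta^2N\,dt\lesssim\epsilon^2\sum_{n\ge0}e^{-2\gamma n}\Theta(n+1)\lesssim\epsilon^2S.\tag{3.7}$$

*Step 3: the Laplace transform.* For $w\in H^2_\sigma$, (2.3) and (2.6) give

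$$
\begin{aligned}
\frac d{dt}\int\rho u\cdot w+\mu\int\nabla u:\nabla w+g\int\sigma w_3&=\langle E_1,w\rangle,\\
\frac d{dt}\int\sigma w_3-\int r\,u\cdot\nabla w_3&=\langle E_2,w\rangle,\\
\int(\rho-r)u\cdot w&=:\langle E_3,w\rangle,
\end{aligned}\tag{3.8}
$$

where
$$
\begin{aligned}
\langle E_1,w\rangle&:=\int\big(\rho(v\cdot\nabla w)\cdot u-\rho(u\cdot\nabla\tilde v)\cdot w-\sigma\tilde a\cdot w\big),\\
\langle E_2,w\rangle&:=\int\big((\rho-r)u+\sigma\tilde v\big)\cdot\nabla w_3.
\end{aligned}
$$
Write $|E|^2:=\|E_1\|_{-1}^2+\|E_2\|_{-2}^2+\|E_3\|_{-1}^2$. By (2.1) and (3.5),
$$|E|\lesssim\epsilon\|u\|_1+(\epsilon+\tilde\beta)\sqrt N.$$
Together with (3.7) and the first equation of (3.8), this yields

$$\int_0^\infty e^{-2\gamma t}|E|^2dt\lesssim\epsilon^2S,\qquad\int_0^\infty e^{-2\gamma t}\|(\rho u)_t\|_{-1}^2dt\lesssim S.\tag{3.9}$$

Let $\hat f(\lambda):=\int_0^\infty e^{-\lambda t}f\,dt$. By (3.5), the transforms of all terms in (3.8) converge for $\operatorname{Re}\lambda>0$. Eliminating $\hat\sigma$, we obtain

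$$Q_\lambda(\hat u,w)=\int\big(\lambda\rho(0)u(0)\cdot w-g\sigma(0)w_3\big)+\langle\lambda\hat E_1-g\hat E_2-\lambda^2\hat E_3,w\rangle.\tag{3.10}$$

Let $\lambda=\gamma+i\tau$. For $|\tau|\le R$, insert the solution $w$ of (3.6) with $f=\overline{\hat u}$ into (3.10). This gives $\|\hat u\|_0\le C_R(\sqrt{N(0)}+|\hat E|)$. Since $\widehat{\rho u}=r\hat u+\hat E_3$, it follows that
$$\|\widehat{\rho u}\|_{-1}\le C_R\big(\sqrt{N(0)}+|\hat E|\big)\qquad(|\tau|\le R).$$
For the remaining frequencies we use $\lambda\widehat{\rho u}=\rho(0)u(0)+\widehat{(\rho u)_t}$, which gives
$$\|\widehat{\rho u}\|_{-1}\lesssim|\tau|^{-1}\big(\sqrt{N(0)}+\|\widehat{(\rho u)_t}\|_{-1}\big)\qquad(|\tau|>R).$$
By Plancherel's theorem and (3.9),
$$S\le C_RN(0)+(cR^{-2}+C_R\epsilon^2)S.$$
Choosing first $R$ large and then $\epsilon$ small, we conclude that $S\lesssim N(0)$.

*Step 4: the cone.* Take $\lambda=\Lambda$ and $w=z$ in (3.10). The left side vanishes by (2.8). Since $\Lambda>\gamma$, (3.9) and the Cauchy–Schwarz inequality give $|\hat E(\Lambda)|\lesssim\epsilon\sqrt{N(0)}$. In view of (2.4), the pair $(\sigma(0),u(0))$ therefore belongs to
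$$\mathcal C:=\big\{(\sigma,u)\in Y\ \big|\ |\langle\sigma,z_3\rangle|\le c_5(\|u\|_0+\epsilon\|\sigma\|_*)\big\},$$
where $c_5$ is independent of $\epsilon$. This cone is closed. Since $z_3\ne0$, it does not contain $(z_3,0)$ when $\epsilon$ is small. $\square$

### 3.3. Initial data of trapped solutions

To return from time $T$ to time $0$, we study linear systems of the form

$$
\begin{cases}
\sigma_t+b_0\cdot\nabla\sigma=b_1\cdot u,\\
\rho u_t-\mu\Delta u+\nabla\pi=f:=\sigma b_2+\mathcal Ru,\\
\operatorname{div}u=0,\qquad u|_{\partial\Omega}=0.
\end{cases}\tag{3.11}
$$

We assume that $\rho$ is Lipschitz on $\overline\Omega\times[0,T]$ with $1/K\le\rho\le K$, and that $b_0\in L^1(0,T;W^{1,\infty}\cap H^1_\sigma)$. We also assume that $\mathcal R(t)$ is a linear differential operator of order at most one, and that
$$\omega:=1+\|(b_1,b_2)\|_{L^6}+\|\mathcal R\|_{H^1_\sigma\to L^2}\in L^2(0,T).$$

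**Lemma 3.2.** *(1) For data in $L^3\times H^1_\sigma$, system (3.11) has a unique solution with $\sigma\in C^0([0,T],L^3)$ and $u\in H^1(0,T;L^2)\cap L^2(0,T;H^2_\sigma)$. The norm of the solution operator is bounded in terms of $\Omega,\mu,K$ and $\|\omega\|_{L^2(0,T)}$.*

*(2) The map $(\sigma,u)(0)\mapsto(\sigma,u)(T)$ extends to a bounded injective operator on $L^3\times L^2_\sigma$.*

*Proof.* Put $m:=\|\sigma\|_{L^3}$, $H:=m^2+\|\sqrt\rho u\|_0^2$ and $D:=\mu\|\nabla u\|_0^2$. Integration along the flow of $b_0$ and Hölder's inequality give

$$|m'|+\|f\|_0\lesssim\omega\sqrt{m^2+D}.\tag{3.12}$$

Testing with $u_t$ and with $u$, we obtain
$$(m^2+D)'+\|\sqrt\rho u_t\|_0^2\lesssim\omega^2(m^2+D),\qquad H'+D\lesssim\omega^2H.$$
Only the second constant depends on $\|\rho_t\|_{L^\infty}$. The first inequality and (2.2) give the bound and the uniqueness in (1). Existence follows by Galerkin approximation of $u$, with $\sigma$ computed along characteristics.

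Together, the two inequalities give $H(t)+tD(t)\lesssim H(0)$. So the solution operator extends to data in $L^3\times L^2_\sigma$. The extended solutions are continuous in this space, and have the regularity in (1) on $[\tau,T]$ for every $\tau>0$.

For injectivity we use the Dirichlet quotient method of [1]. Put $y:=u_t-f/\rho$. Then $\int\rho y\cdot u=-D$, and
$$\tfrac12D'=-\|\sqrt\rho y\|_0^2-\int f\cdot y,\qquad\tfrac12H'=-D+\int f\cdot u+mm'+\tfrac12\int\rho_t|u|^2.$$
Where $H>0$, let $\Gamma:=D/H$. Since $\|\sqrt\rho(y+\Gamma u)\|_0^2+\Gamma^2m^2=\|\sqrt\rho y\|_0^2-\Gamma D$, we find
$$\tfrac12H\Gamma'=-\|\sqrt\rho(y+\Gamma u)\|_0^2-\Gamma^2m^2-\int f\cdot(y+\Gamma u)-\Gamma mm'-\frac\Gamma2\int\rho_t|u|^2.$$
By (3.12) and Young's inequality,
$$\Gamma'\le c\,\omega^2(1+\Gamma),\qquad(\ln H)'\ge-c\,\omega(1+\Gamma).$$
If $H(0)>0$, then $H(\tau)>0$ for some small $\tau>0$. After time $\tau$, and as long as $H>0$, the first inequality bounds $\Gamma$. The second then bounds $\ln H$ from below. Thus $H(T)>0$. $\square$

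Let $r$ be an RT profile, and let $K,T,M$ be positive integers. We denote by $W(r,K,T,M)$ the set of admissible data in $X$ whose solution satisfies $1/K\le\rho\le K$, is $(r,\epsilon(r,K))$-trapped from time $T$, and obeys
$$\sup_{0\le t\le T}\|(\nabla\rho,v)(t)\|_{L^\infty}\le M.$$

**Proposition 3.4.** *The set $W:=W(r,K,T,M)$ is negligible.*

*Proof.* Fix $\xi\in W$, and let $(\rho,v)$ be its solution. The linearization of (1.1) along this solution is

$$
\begin{cases}
\sigma_t+v\cdot\nabla\sigma=-u\cdot\nabla\rho,\\
\rho(u_t+v\cdot\nabla u+u\cdot\nabla v)-\mu\Delta u+\nabla\pi=-\sigma(a+ge_3),
\end{cases}\tag{3.13}
$$

with $u(t)\in H^1_\sigma$. It has the form (3.11). Let $L:X\to Y$ send the data of (3.13) to $(\sigma,u)(T)$.

*Step 1: $L$ has dense range.* Every continuous linear functional on $Y$ has the form
$$(\sigma,u)\mapsto\langle\sigma,\theta^T\rangle+\int\rho(T)u\cdot w^T,\qquad\theta^T\in W^{1,3/2}\subset L^3,\quad w^T\in L^2_\sigma.$$
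Consider the adjoint system
$$
\begin{cases}
\theta_t+v\cdot\nabla\theta=w\cdot(a+ge_3),\\
\rho(w_t+v\cdot\nabla w)+\mu\Delta w+\nabla\varpi=\rho\sum_jw_j\nabla v_j+\theta\nabla\rho,
\end{cases}
$$
with $w(t)\in H^1_\sigma$ and final data $(\theta^T,w^T)$. After time reversal it also has the form (3.11).

By (2.3) and integration by parts, $\int(\sigma\theta+\rho u\cdot w)$ is constant in time for every solution of (3.13). This holds first for $w^T\in H^1_\sigma$, and then for $w^T\in L^2_\sigma$ by continuity. Suppose that the functional annihilates $L(X)$. Since $X$ is dense in $L^2\times L^2_\sigma$, we get $(\theta,w)(0)=0$. Lemma 3.2 then gives $(\theta^T,w^T)=0$. Hence $L(X)$ is dense.

*Step 2: tangent directions of $W$.* Suppose that $s_n\downarrow0$, $h_n\to h$ in $X$, and $\xi+s_nh_n\in W$. We claim that $Lh\in\mathcal C$.

Let $(\rho^n,v^n)$ be the corresponding solutions, and put $(\sigma^n,u^n):=(\rho^n-\rho,v^n-v)/s_n$. Then
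$$
\begin{cases}
\sigma^n_t+v\cdot\nabla\sigma^n=-u^n\cdot\nabla\rho^n,\\
\rho^n(u^n_t+v^n\cdot\nabla u^n+u^n\cdot\nabla v)-\mu\Delta u^n+\nabla\pi^n=-\sigma^n(a+ge_3).
\end{cases}
$$
By the definition of $W$, Lemma 3.2(1) bounds $(\sigma^n,u^n)$ uniformly in $n$. In particular $(\rho^n,v^n)\to(\rho,v)$ in $L^2(\Omega\times(0,T))$, with uniform bounds in $L^\infty$. Also $\nabla\rho^n\to\nabla\rho$ weakly-$*$ in $L^\infty$.

Along a subsequence, $u^n$ converges weakly in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$ and strongly in $C^0([0,T],L^2)$. Integrating the first equation along the flow of $v$, we see that $\sigma^n(t)$ converges weakly in $L^3$ for every $t$. These convergences allow us to pass to the limit in each term. The limit solves (3.13) with data $h$. Hence $(\sigma^n,u^n)(T)\to Lh$ in $Y$.

By Proposition 3.3, every $(\sigma^n,u^n)(T)$ belongs to the closed cone $\mathcal C$. The claim follows.

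*Step 3: covering.* The rest is a classical argument for sets that avoid a cone at each point; compare [28]. By Step 1 there is $h\in X$ with $Lh\notin\mathcal C$. Let $\{h^i\}$ be a dense sequence of nonzero vectors in $X$. By Step 2, each $\xi\in W$ belongs to one of the sets
$$W_{i,j}:=\{\xi\in W\mid\xi+sh\notin W\text{ whenever }0<s<1/j\text{ and }\|h-h^i\|_X<1/j\}.$$

Fix $i$ and $j$. Choose $\ell\in X'$ with $\ell(h^i)=1$, and put $P\xi:=\xi-\ell(\xi)h^i$. Split $W_{i,j}$ into the pieces on which $n\le j\ell<n+1$, for $n\in\mathbb Z$. Suppose that $\xi,\xi'$ lie in the same piece and $s:=\ell(\xi'-\xi)>0$. Then $s<1/j$, and
$$\xi'=\xi+s\big(h^i+P(\xi'-\xi)/s\big)\in W.$$
The definition of $W_{i,j}$ forces $s\le j\|P(\xi'-\xi)\|_X$.

Thus on each piece $\ell(\xi)$ is a Lipschitz function of $P\xi$. Extending this function to $\ker\ell$ gives a Lipschitz hypersurface that contains the piece. $\square$

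### 3.4. Proofs of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* For each positive integer $K$, the RT profiles bounded by $K$ form a separable metric space under $\|\cdot\|_*$. By Lindelöf's theorem, it is covered by the open balls with centre $r$ and radius $\epsilon(r,K)/2$, where $r$ runs through a countable subset $\mathcal P_K$. We include $\bar\rho$ in $\mathcal P_K$ whenever $\bar\rho\le K$. Define
$$\mathcal N:=\bigcup_{K,T,M\ge1}\ \bigcup_{r\in\mathcal P_K}W(r,K,T,M).$$
This set is negligible by Proposition 3.4. By (3.2), it contains the data of every global solution with $1/K\le\rho\le K$ that satisfies

$$\limsup_{t\to\infty}\|\rho(t)-r\|_*<\epsilon(r,K)\qquad\text{for some }r\in\mathcal P_K.\tag{3.14}$$

(1) Fix $K$ with $2/K\le\bar\rho\le K/2$. If $\varepsilon_0$ is small, data of norm at most $\varepsilon_0$ satisfy $1/K\le\rho^0\le K$ and the first condition in (3.1). Suppose that $\|\varrho(t)\|_{L^1}\le\varepsilon_0$ for all $t<T^{\max}$. Then
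$$\|\varrho(t)\|_*\lesssim\|\varrho(t)\|_0\le\sqrt{K\varepsilon_0}.$$
For small $\varepsilon_0$, Lemma 3.1 shows that the solution is global, and (3.14) holds with $r=\bar\rho$. So the data belong to $\mathcal N$.

(2) By Lemma 3.1 and Proposition 3.2, $v(t)\to0$ in $H^1$, and $\rho(t)$ converges weakly-$*$ to a profile $\rho_\infty$. Hence $\|\rho(t)-\rho_\infty\|_*\to0$. Choose $K$ with $1/K\le\rho\le K$. If $\rho_\infty$ were an RT profile, it would lie in one of the balls above. Then (3.14) would hold, and the data would belong to $\mathcal N$. Therefore $\rho_\infty$ is stably stratified.

The lower bound in (1.7) follows from weak lower semicontinuity of the norm. We have $d(\bar\rho)>0$ because the condition $\partial_3r\le0$ is closed in $L^1$.

Finally, consider a bounded set of data with uniformly positive density. On this set $K$, $\|\nabla v^0\|_0$ and $\sup_t\|\varrho(t)\|_0$ are bounded independently of $\mu$. So (3.1) holds when $\mu$ is large. $\square$

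*Proof of Theorem 1.3.* In two dimensions Proposition 3.1 holds with $T^{\max}=\infty$; see [19] and [16, Theorem 1.1]. The Stokes estimate, the inequalities (2.1), and all the embeddings used above remain valid. Besides replacing the vertical index $3$ by $2$, only two changes are needed.

In Proposition 2.1, use the test field $w=(-\varphi\psi',\varphi'\psi)$, with $\varphi=\varphi(x_1)$ and $\psi=\psi(x_2)$.

In Proposition 3.2, write $v=\nabla^\perp\psi$, where $\nabla^\perp:=(-\partial_2,\partial_1)$ and $\psi\in H^2_0$ is the stream function. Then $w:=\nabla^\perp(\phi\psi)$ belongs to $H^1_\sigma$, and satisfies $w_2=\phi v_2$ and $\|w\|_1\lesssim\|v\|_1$.

With these changes, Proposition 3.2 gives convergence for all admissible data, and the proof of Theorem 1.2(2) gives the remaining assertions. $\square$
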